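\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dad}{DAD}
\newcommand{\Cst}{\mathrm{C}^*}
\newcommand{\Cred}{\mathrm{C}^*_{\mathrm{r}}}
\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[Compact subgroupoids and nuclear dimension]{Compact subgroupoids and the nuclear dimension of twisted groupoid $\Cst$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

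\begin{abstract}
Let $E$ be a twist over a principal \'etale groupoid whose dynamic asymptotic dimension is $d$ and whose unit space has covering dimension $N$. Courtney, Duwenig, Georgescu, an Huef and Viola proved that the reduced twisted groupoid $\Cst$-algebra has nuclear dimension at most $(N+1)(d+1)-1$. We give a short proof in which the approximating maps are written down explicitly. We trade the open precompact subgroupoids of the earlier proofs for compact ones, whose orbit spaces are Hausdorff and have dimension at most $N$. This removes the need for primitive ideal spaces, for Winter's theorem on subhomogeneous $\Cst$-algebras, and for unitizations. The argument does not use second countability, and it gives the same bound for diagonal dimension. After two changes it also proves the extension of the theorem to non-principal groupoids due to B\"onicke and Li.
\end{abstract}

\maketitle

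\section{Introduction}

The nuclear dimension of Winter and Zacharias \cite{WZ} carries covering dimension over from spaces to $\Cst$-algebras. Its finiteness is the regularity hypothesis in the classification of simple nuclear $\Cst$-algebras \cite{TWW}, and so one wants to be able to verify it from the data used to build a $\Cst$-algebra. Twisted \'etale groupoids are a natural choice of such data: they model Cartan pairs \cite{Ren}, and in particular all classifiable $\Cst$-algebras \cite{Li}.

Guentner, Willett and Yu introduced the dynamic asymptotic dimension of an \'etale groupoid $G$ in \cite{GWY}. Suppose that this dimension is $d$, that the unit space has covering dimension $N$, and that $G$ is principal and second countable. Theorem~8.6 of \cite{GWY} then bounds the nuclear dimension of $\Cred(G)$ by $(N+1)(d+1)-1$. Courtney, Duwenig, Georgescu, an Huef and Viola obtained the same bound for $\Cred(E;G)$, where $E$ is any twist over $G$ \cite[Theorem~4.1]{CDGHV}. B\"onicke and Li removed principality \cite[Theorem~3.2]{BL}, and an Huef and Williams recovered that result by studying the $\Cst$-algebra of the groupoid $E$ itself \cite{HW}.

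These proofs have a common plan. An almost invariant partition of unity cuts a given element into $d+1$ pieces, each belonging to the $\Cst$-algebra of an open precompact subgroupoid. Such an algebra is subhomogeneous. Its primitive ideal space is divided into strata according to the dimensions of the irreducible representations, the covering dimension of each stratum is estimated, and Winter's theorem on subhomogeneous $\Cst$-algebras \cite{W04} is applied. The strata are needed because the orbit space of an open subgroupoid can fail to be Hausdorff. In \cite{CDGHV}, a non-compact unit space is dealt with by constructing unitizations of the groupoid and of the twist.

Here we prove the theorem of \cite{CDGHV} directly (Theorem~\ref{main}). The main observation is that the $d+1$ pieces are supported in \emph{compact} subgroupoids, which in general are neither open nor \'etale. The orbit space $Z$ of a compact principal subgroupoid is Hausdorff, and it is a finite union of copies of compact subsets of the unit space, so $\dim Z\le N$. (For a picture, glue two copies of $[0,1]$ along $[0,\frac12)$ and along $[0,\frac12]$. The first quotient is not Hausdorff, while the second is a tripod.) Functions on $Z$ commute with everything supported in the subgroupoid. So we can approximate by matrices near each orbit and patch the approximations together with a single partition of unity on $Z$, just as for a commutative $\Cst$-algebra. Orbits of different sizes require no separate treatment.

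The proof uses only the basic properties of twisted convolution and standard facts of general topology, including two about covering dimension. It uses no theorem about nuclear dimension, no unitization, and no extension or lifting theorem for completely positive maps. Second countability plays no part. The maps we construct also witness the diagonal dimension of Li, Liao and Winter \cite{LLW}; see Corollary~\ref{diagonal}.

Several ingredients are adapted from earlier work. Cutting into $d+1$ pieces is the strategy of \cite{GWY}, and Theorem~\ref{cutting} is a variant of \cite[Proposition~7.1]{GWY}, proved with their device of averaging Urysohn functions. Compact \emph{open} subgroupoids are a familiar tool when the unit space is totally disconnected; see, for example, \cite{BDGW}. The order zero maps in Lemma~\ref{one-orbit} are modeled on those attached to towers in \cite[Theorem~6.2]{Kerr} and \cite{LLW}. The patching in Proposition~\ref{patching} is the argument used for $C(Z)$-algebras by Carri\'on \cite[Lemma~3.1]{Car} and by Hirshberg and Wu \cite[Lemma~3.3]{HiWu}; B\"onicke and Li apply the latter result to their strata. Our contribution is to use compact, non-open subgroupoids so that this patching applies to a whole piece at once.

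\subsubsection*{Structure of the paper}
Section~\ref{sec-prelim} fixes notation and lists the standard facts that we use. Section~\ref{sec-compact} produces the compact subgroupoids and bounds the dimension of their orbit spaces. The main theorem is proved in Section~\ref{sec-main}. Section~\ref{sec-isotropy}, which is not needed for the main theorem, adapts the argument to non-principal groupoids.

\section{Preliminaries}\label{sec-prelim}

\subsection{Groupoids}
Throughout, $G$ is a locally compact, Hausdorff and \'etale groupoid, with unit space $X=G^{(0)}$ and range and source maps $r,s$. Thus $X$ is open and closed in $G$, products of open sets are open, and products of compact sets are compact. A \emph{bisection} is a subset on which $r$ and $s$ are injective. Every precompact set is covered by finitely many open bisections. A \emph{subgroupoid} is a subset closed under products and inverses; it need not be open or contain $X$. A groupoid is \emph{principal} if $r(\gamma)=s(\gamma)$ only when $\gamma$ is a unit.

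For $S\subset G$ and $U\subset X$ put
\[
S|_U=\{\gamma\in S: r(\gamma),s(\gamma)\in U\}\quad\text{and}\quad S\cdot U=\{r(\gamma):\gamma\in S,\ s(\gamma)\in U\}.
\]
If $S$ and $U$ are both open, or both compact, then so are these two sets. We call $S$ \emph{symmetric} if $S=S^{-1}$ and $r(S)\subset S$. In that case $S|_U$ is symmetric, the powers $S\subset S^2\subset\cdots$ increase, and their union is the subgroupoid $\langle S\rangle$ generated by $S$.

\subsection{Twists and their $\Cst$-algebras}
A \emph{twist} $(E,\iota,\pi)$ over $G$ is a central extension
\[
X\times\TT\stackrel{\iota}{\longrightarrow}E\stackrel{\pi}{\longrightarrow}G
\]
of locally compact Hausdorff groupoids in which $\iota$ is a homeomorphism onto $\pi^{-1}(X)$ and $\pi$ is a continuous open surjection. We identify $E^{(0)}$ with $X$. The action $z\cdot e=\iota(r(e),z)e$ of $\TT$ makes $\pi$ a locally trivial principal bundle \cite{Pal}; in particular, $\pi$ is proper.

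The functions $f\in C_c(E)$ satisfying $f(z\cdot e)=zf(e)$ form a $*$-algebra $C_c(E;G)$, with
\[
(fg)(e)=\sum_{\gamma\in G,\ r(\gamma)=r(e)}f(\tilde\gamma)\,g(\tilde\gamma^{-1}e)\quad\text{and}\quad f^*(e)=\overline{f(e^{-1})}.
\]
Here $\tilde\gamma$ is any element of $\pi^{-1}(\gamma)$. We regard $|f|$ as a continuous function on $G$, and say that $f$ is \emph{carried by} $S\subset G$ if $|f|$ vanishes off $S$.

For $x\in X$, the same convolution formula defines the regular representation $\lambda_x$ on the Hilbert space of equivariant functions $\xi$ on $\{e\in E:s(e)=x\}$ with $\sum_{s(\gamma)=x}|\xi(\tilde\gamma)|^2<\infty$. The completion of $C_c(E;G)$ in the norm $\|f\|=\sup_x\|\lambda_x(f)\|$ is $\Cred(E;G)$. If $s(e)=x$, let $\delta_e$ be the vector with $\delta_e(z\cdot e)=z$ which vanishes off $\TT\cdot e$. Choosing one $e$ over each $\gamma\in G$ with source $x$ gives an orthonormal basis, and
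\begin{equation}\label{matrix}
\langle\lambda_x(f)\delta_{e'},\delta_e\rangle=f(ee'^{-1}).
\end{equation}

We shall use the following elementary facts; see \cite{Ren} for background.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item\label{T1} If $f$ and $g$ are carried by $S$ and $T$, then $fg$ is carried by $ST$ and $f^*$ by $S^{-1}$. If $S$ is a bisection and $\pi(e)\in S$, then $(fg)(ee')=f(e)g(e')$.
\item\label{T2} The elements carried by $X$ form a copy of $C_c(X)$, whose closure is $C_0(X)$. For $h\in C_c(X)$ we have $(hf)(e)=h(r(e))f(e)$ and $(fh)(e)=f(e)h(s(e))$.
\item\label{T3} If $f$ is carried by a union of $M$ bisections, then $\|f\|_\infty\le\|f\|\le M\|f\|_\infty$.
\item\label{T4} If $e\in E$ and $S$ is an open neighborhood of $\pi(e)$, then some $u\in C_c(E;G)$ carried by $S$ satisfies $u(e)=1$ and $|u|=1$ near $\pi(e)$.
\end{enumerate}
The first two can be read off from the convolution formula. The third follows from \eqref{matrix} and the Schur test, since each row and column of the matrix of $\lambda_x(f)$ has at most $M$ nonzero entries. The fourth follows from Urysohn's lemma in a local trivialization.

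\subsection{Three notions of dimension}
A space has \emph{covering dimension} at most $N$ if every open cover has an open refinement in which no point lies in more than $N+1$ sets. This property passes to closed subsets. We need two classical facts about a compact Hausdorff space $Z$.
\begin{enumerate}[label=\textup{(D\arabic*)}]
\item\label{D1} If $Z$ is a finite or countable union of closed sets of dimension at most $N$, then $\dim Z\le N$ \cite[Theorem~1.7.1]{Coo}.
\item\label{D2} If $\dim Z\le N$, then every open cover of $Z$ has a finite open refinement which splits into $N+1$ families of pairwise disjoint sets \cite[\S1]{KW}. Hence there is a finite partition of unity $(g_j)_{j\in J}$ subordinate to the cover, with $J=J_0\sqcup\dots\sqcup J_N$ and $g_jg_{j'}=0$ for distinct $j,j'$ in the same $J_k$.
\end{enumerate}

We abbreviate ``completely positive and contractive'' to c.p.c. Such a map $\phi$ has \emph{order zero} if $\phi(c)\phi(c')=0$ for all positive $c,c'$ with $cc'=0$. The next definition is \cite[Definition~2.1]{WZ}, written out one summand at a time.

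\begin{defn}\label{def-nuc}
A $\Cst$-algebra $A$ has \emph{nuclear dimension} at most $n$ if, for every finite $\Ff\subset A$ and $\eps>0$, there are finite-dimensional $\Cst$-algebras $F_0,\dots,F_n$, c.p.c.\ maps $\psi_k\colon A\to F_k$ and c.p.c.\ order zero maps $\phi_k\colon F_k\to A$ such that $\|a-\sum_{k=0}^n\phi_k\psi_k(a)\|\le\eps$ for all $a\in\Ff$.
\end{defn}

We allow $F_k=0$. Since $\|\sum_k\phi_k\psi_k\|\le n+1$, it is enough to take $\Ff$ in a dense subset of $A$.

\begin{defn}[{\cite[Definition~5.1]{GWY}}]\label{def-dad}
The \emph{dynamic asymptotic dimension} $\dad(G)$ is at most $d$ if, for every open precompact $V\subset G$, there are open sets $U_0,\dots,U_d\subset X$ covering $r(V)\cup s(V)$ such that each $V|_{U_i}$ lies in a precompact subgroupoid of $G$.
\end{defn}

\section{Compact subgroupoids}\label{sec-compact}

This section is purely topological. The following theorem is the form in which we use dynamic asymptotic dimension. It does not require $G$ to be principal or $X$ to be compact.

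\begin{thm}\label{cutting}
Suppose that $\dad(G)\le d$. Let $K\subset G$ be compact and let $n\ge1$. Then there are continuous, compactly supported functions $h_0,\dots,h_d\colon X\to[0,1]$ and compact subgroupoids $L_0,\dots,L_d$ of $G$ such that $K|_{\supp h_i}\subset L_i$ for each $i$, and
\begin{equation}\label{almost}
0\le 1-\sum_{i=0}^d h_i(r(\gamma))\,h_i(s(\gamma))\le\frac{d+1}{n}\qquad\text{for all }\gamma\in K.
\end{equation}
\end{thm}

Compactness of the subgroupoids comes from a counting argument.

\begin{lemma}\label{generation}
If a compact symmetric set $C\subset G$ lies in a precompact subgroupoid, then $\langle C\rangle$ is compact.
\end{lemma}

\begin{proof}
Cover $\langle C\rangle$ by $M$ bisections, and fix $x\in s(C)$. The sets $C^kx=\{\gamma\in C^k:s(\gamma)=x\}$, for $k\ge1$, are nonempty, increase with $k$, and have at most $M$ elements. As $C^{k+1}x=C(C^kx)$, the sequence is constant once two consecutive terms agree, and so it is constant from $k=M$ on. Hence $\langle C\rangle=C^M$, which is compact.
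\end{proof}

\begin{proof}[Proof of Theorem~\ref{cutting}]
After enlarging $K$, we may assume that it is symmetric. Choose an open, precompact, symmetric set $W\supset K$. Definition~\ref{def-dad}, applied to $V=W^{2n+1}$, gives open sets $U_0,\dots,U_d$ covering $r(K)$ and precompact subgroupoids $H_i\supset V|_{U_i}$. Write $r(K)=C_0\cup\dots\cup C_d$ with $C_i\subset U_i$ compact.

Fix $i$. By Urysohn's lemma we can successively choose $g_1,\dots,g_n\in C_c(X)$, with values in $[0,1]$, such that
\[
\supp g_k\subset W^k\cdot U_i,\qquad g_1=1\text{ on }K\cdot C_i,\qquad g_{k+1}=1\text{ on }K\cdot\supp g_k.
\]
Since $C_i\subset K\cdot C_i$, every $g_k$ is $1$ on $C_i$. Thus $u_i=\frac1n(g_1+\dots+g_n)$ is $1$ on $C_i$ and has support in $W^n\cdot U_i$. For $\gamma\in K$ and $k<n$ we have $g_k(s(\gamma))\le g_{k+1}(r(\gamma))$. Summing over $k$ gives $u_i(s(\gamma))\le u_i(r(\gamma))+1/n$. As $K=K^{-1}$, it follows that
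\[
|u_i(r(\gamma))-u_i(s(\gamma))|\le 1/n\qquad\text{for all }\gamma\in K.
\]

Put $m_i=\max(u_0,\dots,u_i)$, with $m_{-1}=0$, and set $h_i=(m_i-m_{i-1})^{1/2}$. Then $h_i^2\le u_i$, and $\sum_ih_i^2=m_d=1$ on $r(K)=s(K)$. If $\gamma\in K$ has range $x$ and source $y$, then $|m_i(x)-m_i(y)|\le1/n$ for each $i$, and so
\[
1-\sum_ih_i(x)h_i(y)=\frac12\sum_i\big(h_i(x)-h_i(y)\big)^2\le\frac12\sum_i\big|h_i(x)^2-h_i(y)^2\big|\le\frac{d+1}{n}.
\]
This proves \eqref{almost}.

Finally, fix $i$ and let $P=\supp h_i\subset W^n\cdot U_i$. For each $x\in P$ choose $\alpha_x\in W^n$ with range $x$ and source in $U_i$. The set
\[
\{\gamma\in G|_P:\alpha_{r(\gamma)}^{-1}\,\gamma\,\alpha_{s(\gamma)}\in H_i\}
\]
is a subgroupoid. It contains $K|_P$, because $W^nKW^n\subset V$ and $V|_{U_i}\subset H_i$. It is precompact, because it lies in $W^nH_iW^n$. By Lemma~\ref{generation}, $L_i=\langle K|_P\rangle$ is compact.
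\end{proof}

The advantage of a compact subgroupoid is that its orbit space is well behaved.

\begin{lemma}\label{orbit-space}
Suppose that $\dim X\le N$, and let $L$ be a compact principal subgroupoid of $G$. Then the orbit space $Z=L^{(0)}/L$ is compact and Hausdorff, and $\dim Z\le N$.
\end{lemma}

\begin{proof}
Let $Y=L^{(0)}=L\cap X$ and let $q\colon Y\to Z$ be the quotient map. The orbit relation $(r,s)(L)$ is a closed equivalence relation on the compact Hausdorff space $Y$, so $Z$ is compact and Hausdorff.

Since $X$ is open, the set $R=(r,s)(L\setminus X)$ is compact. Since $L$ is principal, $R$ misses the diagonal of $Y\times Y$. Hence $Y$ is covered by finitely many compact sets $Y'$ with $(Y'\times Y')\cap R=\emptyset$. On each of them $q$ is injective, and so is a homeomorphism onto a closed subset of $Z$. Each $Y'$ is closed in $X$, so $\dim Y'\le N$. Now \ref{D1} gives $\dim Z\le N$.
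\end{proof}

\section{Nuclear dimension for twists over principal groupoids}\label{sec-main}

We now come to the main theorem. For second-countable $G$ it is \cite[Theorem~4.1]{CDGHV}.

\begin{thm}\label{main}
Let $(E,\iota,\pi)$ be a twist over a locally compact, Hausdorff, principal and \'etale groupoid $G$. If $\dim G^{(0)}\le N$ and $\dad(G)\le d$, then
\[
\dimnuc\big(\Cred(E;G)\big)\le(N+1)(d+1)-1.
\]
\end{thm}

The proof follows Proposition~\ref{patching}. Write $A=\Cred(E;G)$. For a compact subgroupoid $L$, let $B_L$ be the $*$-algebra of elements of $C_c(E;G)$ carried by $L$. We first find maps that reproduce elements of $B_L$ exactly over one orbit of $L$.

\begin{lemma}\label{one-orbit}
Let $L$ be a compact principal subgroupoid of $G$, and let $O\subset L^{(0)}$ be an orbit of $L$. Then there are a finite-dimensional $\Cst$-algebra $F$, a c.p.c.\ map $\psi\colon A\to F$ and a c.p.c.\ order zero map $\phi\colon F\to A$ with range in $B_L$, such that $|b-\phi\psi(b)|$ vanishes on $L|_O$ for every $b\in B_L$.
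\end{lemma}

\begin{proof}
Let $H$ be the interior of $L$ in $G$. It is a subgroupoid, since $HH$ and $H^{-1}$ are open subsets of $L$. By continuity, every element of $B_L$ is carried by $H$.

The orbit $O$ is finite, because finitely many bisections cover $L$. So $H|_O$ is a finite principal groupoid with unit space $I=O\cap H$. Pick a base point in each orbit of $H|_O$. For $y\in I$, let $t(y)$ be the base point in the orbit of $y$, and choose $e_y\in\pi^{-1}(H)$ with range $y$ and source $t(y)$. Write $y\sim w$ if $t(y)=t(w)$. By principality,
\begin{equation}\label{arrows}
H|_O=\{\pi(e_ye_w^{-1}):y\sim w\}.
\end{equation}
Let $F$ be the algebra of complex $I\times I$ matrices $c$ with $c_{y,w}=0$ unless $y\sim w$. For $f\in C_c(E;G)$ define $\psi(f)\in F$ by
\[
\psi(f)_{y,w}=f(e_ye_w^{-1})\qquad(y\sim w).
\]
By \eqref{matrix}, the block of $\psi$ belonging to a base point $x$ is the compression of $\lambda_x$ to the span of the orthonormal vectors $\delta_{e_y}$ with $t(y)=x$. Hence $\psi$ extends to a c.p.c.\ map on $A$.

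To define $\phi$, choose open bisections $S_y\subset H$ containing $\pi(e_y)$ such that the sets $r(S_y)$ are pairwise disjoint. By \ref{T4} there is $u_y$ carried by $S_y$ with $u_y(e_y)=1$ and $|u_y|=1$ near $\pi(e_y)$. By \ref{T1}, $u_y^*u_y$ belongs to $C_c(X)$ and is $1$ near $t(y)$. For each base point $x$, choose $p_x\in C_c(X)$ with $0\le p_x\le 1$ and $p_x(x)=1$, such that $u_y^*u_y=1$ on $\supp p_x$ whenever $t(y)=x$. Then $v_y=u_yp_{t(y)}$ is carried by $S_y$, and
\[
v_y(e_y)=1,\qquad v_y^*v_y=p_{t(y)}^2,\qquad v_y^*v_w=0\quad\text{if }y\ne w.
\]
Regard $v=(v_y)_{y\in I}$ as a row matrix over $A$. Then $v^*v$ is a diagonal contraction whose entries are constant on each block, so it commutes with the scalar matrices in $F$. Therefore
\[
\phi(c)=vcv^*=\sum_{y\sim w}c_{y,w}\,v_yv_w^*
\]
is c.p.c., and it has order zero because $\phi(c)\phi(c')=v(v^*v)cc'v^*$. Its range lies in $B_L$, since $v_yv_w^*$ is carried by $S_yS_w^{-1}\subset H$.

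Let $y\sim w$. If $v_{y'}v_{w'}^*$ is nonzero at $e_ye_w^{-1}$, then $y\in r(S_{y'})$ and $w\in r(S_{w'})$, so $y'=y$ and $w'=w$. In that case its value is $v_y(e_y)\overline{v_w(e_w)}=1$ by \ref{T1}. Thus $\phi(c)(e_ye_w^{-1})=c_{y,w}$ for all $c\in F$. Taking $c=\psi(b)$ with $b\in B_L$, we see from \eqref{arrows} that $|b-\phi\psi(b)|$ vanishes on $H|_O$. It also vanishes off $H$, and hence on all of $L|_O$.
\end{proof}

Next we patch these maps together over the orbit space.

\begin{prop}\label{patching}
Suppose that $\dim X\le N$, and let $L$ be a compact principal subgroupoid of $G$. Let $\Ff\subset B_L$ be finite and let $\eps>0$. Then, for $0\le k\le N$, there are finite-dimensional $\Cst$-algebras $F_k$, c.p.c.\ maps $\psi_k\colon A\to F_k$ and c.p.c.\ order zero maps $\phi_k\colon F_k\to A$ such that $\|b-\sum_{k=0}^N\phi_k\psi_k(b)\|\le\eps$ for all $b\in\Ff$.
\end{prop}

\begin{proof}
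Cover $L$ by $M$ bisections, and let $q\colon L^{(0)}\to Z$ be the map onto the orbit space. By Lemma~\ref{orbit-space}, $Z$ is compact and Hausdorff with $\dim Z\le N$. For each $O\in Z$, take $F^O$, $\psi^O$ and $\phi^O$ from Lemma~\ref{one-orbit}. The set
\[
D_O=\big\{\gamma\in L:|b-\phi^O\psi^O(b)|(\gamma)\ge\eps/M\text{ for some }b\in\Ff\big\}
\]
is compact and misses $L|_O$. So $\Omega_O=Z\setminus q(r(D_O))$ is an open neighborhood of the point $O$ in $Z$. Apply \ref{D2} to the cover $(\Omega_O)_{O\in Z}$. This gives a partition of unity $(g_j)_{j\in J}$ with $J=J_0\sqcup\dots\sqcup J_N$, and orbits $O_j$ such that $g_j$ vanishes off $\Omega_{O_j}$. Write $F^j,\psi^j,\phi^j$ for the data belonging to $O_j$.

By Tietze's theorem, $g_j\circ q$ extends to some $\tilde g_j\in C_c(X)$ with $0\le\tilde g_j\le1$. Since $q\circ r=q\circ s$ on $L$, \ref{T2} shows that $\tilde g_j$ commutes with $B_L$. It also shows that $\sum_j\tilde g_jb=b$ for $b\in B_L$, and that $\tilde g_j\tilde g_{j'}B_L=0$ for distinct $j,j'$ in the same $J_k$. Define
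\[
F_k=\bigoplus_{j\in J_k}F^j,\qquad\psi_k=\bigoplus_{j\in J_k}\psi^j,\qquad\phi_k\big((c_j)_{j\in J_k}\big)=\sum_{j\in J_k}\tilde g_j\,\phi^j(c_j).
\]
Each $\psi_k$ is c.p.c. Each map $\tilde g_j\phi^j(\cdot)$ is c.p.c.\ of order zero, because $\tilde g_j$ is a positive contraction commuting with the range of $\phi^j$. For distinct $j\in J_k$ these maps have orthogonal ranges, and so $\phi_k$ is c.p.c.\ of order zero.

For $b\in\Ff$, the element
\[
b-\sum_{k=0}^N\phi_k\psi_k(b)=\sum_{j\in J}\tilde g_j\big(b-\phi^j\psi^j(b)\big)
\]
is carried by $L$. If $\gamma\in L$ and $\tilde g_j(r(\gamma))\ne0$, then $\gamma\notin D_{O_j}$. So each value of this element over $L$ is a convex combination of numbers of modulus less than $\eps/M$. By \ref{T3}, its norm is at most $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a finite set $\Ff\subset C_c(E;G)$ and $\eps>0$. Choose a compact set $K\subset G$ carrying every $f\in\Ff$, and cover $K$ by $M$ bisections. Choose $n$ with $M(d+1)\|f\|_\infty\le n\eps$ for all $f\in\Ff$, and take $h_i$ and $L_i$ from Theorem~\ref{cutting}. For $f\in\Ff$, \ref{T2} gives
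\[
\Big(f-\sum_{i=0}^dh_ifh_i\Big)(e)=f(e)\Big(1-\sum_{i=0}^dh_i(r(e))\,h_i(s(e))\Big).
\]
Hence $\|f-\sum_ih_ifh_i\|\le\eps$ by \eqref{almost} and \ref{T3}.

Each $h_ifh_i$ is carried by $K|_{\supp h_i}\subset L_i$, and $L_i$ is principal because $G$ is. Apply Proposition~\ref{patching} to $L_i$, the set $h_i\Ff h_i$ and $\eps$, obtaining maps $\psi_{i,k}$ and $\phi_{i,k}$ for $0\le k\le N$. The maps $a\mapsto\psi_{i,k}(h_iah_i)$ are c.p.c.\ on $A$, the $\phi_{i,k}$ are c.p.c.\ of order zero, and
\[
\Big\|f-\sum_{i=0}^d\sum_{k=0}^N\phi_{i,k}\big(\psi_{i,k}(h_ifh_i)\big)\Big\|\le(d+2)\eps\qquad\text{for all }f\in\Ff.
\]
The sum has $(N+1)(d+1)$ terms. Since $\eps$ was arbitrary and $C_c(E;G)$ is dense in $A$, the theorem follows.
\end{proof}

The \emph{diagonal dimension} of an abelian subalgebra $D\subset A$ is defined by adding two conditions to Definition~\ref{def-nuc} \cite[Definition~2.1]{LLW}. For some choice of matrix units in the algebras $F_k$, each $\psi_k$ must send $D$ to diagonal matrices, and each $\phi_k$ must send matrix units to normalizers of $D$.

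\begin{corollary}\label{diagonal}
Under the hypotheses of Theorem~\ref{main}, the diagonal dimension of $C_0(X)\subset\Cred(E;G)$ is at most $(N+1)(d+1)-1$.
\end{corollary}

\begin{proof}
We check the two conditions for the maps above. If $a\in C_0(X)$, then $h_iah_i$ is carried by $X$. It therefore vanishes at $e_ye_w^{-1}$ when $y\ne w$, so $\psi_{i,k}(h_iah_i)$ is diagonal. Each $\phi_{i,k}$ sends a matrix unit to an element $\tilde g_jv_yv_w^*$. This element is carried by the bisection $S_yS_w^{-1}$, and so it normalizes $C_0(X)$ by \ref{T1}.
\end{proof}

For the trivial twist, \cite[Theorem~6.7]{LLW} says that $\dad(G)$ is a lower bound for the diagonal dimension. So the diagonal dimension of $C_0(X)\subset\Cred(G)$ equals $\dad(G)$ whenever $G$ is principal and $\dim X=0$.

\section{Application to non-principal groupoids}\label{sec-isotropy}

Principality entered the proof of Theorem~\ref{main} only through Lemmas~\ref{orbit-space} and~\ref{one-orbit}. We now remove it from both, which gives a short proof of the theorem of B\"onicke and Li. For this we assume second countability, and we quote two standard results about a finite-dimensional $\Cst$-algebra $F$.

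First, if $B\to F$ is a surjective $*$-homomorphism, then it has a c.p.c.\ order zero right inverse. This is a consequence of Loring's theorem that the cone over $F$ is projective \cite{Lor}; see \cite[Proposition~1.2.4]{W09}. Second, if $B$ is a $\Cst$-subalgebra of $A$, then every c.p.c.\ map $B\to F$ extends to a c.p.c.\ map $A\to F$. This follows from Arveson's theorem \cite[Theorem~1.6.1]{BO} after adjoining units.

\begin{lemma}\label{isotropy}
If $G$ is second countable, then the conclusions of Lemmas~\ref{orbit-space} and~\ref{one-orbit} hold for every compact subgroupoid $L$ of $G$.
\end{lemma}

\begin{proof}
Let $Y=L^{(0)}$. As before, the orbit space $Z$ is compact and Hausdorff. Let $Y_m$ be the set of $y\in Y$ whose isotropy group $L|_{\{y\}}$ has exactly $m$ elements. These groups are finite, so the sets $Y_m$ cover $Y$.

Given $y\in Y_m$, cover $L|_{\{y\}}$ by open bisections $S_1,\dots,S_m$. The compact set $(r,s)(L\setminus\bigcup_jS_j)$ misses $(y,y)$, so $y$ has an open neighborhood $U$ in $Y$ with $L|_U\subset\bigcup_jS_j$. Thus each point of $U$ is the source of at most $m$ elements of $L|_U$. This has two consequences. First, $Y_1\cup\dots\cup Y_m$ is open in $Y$ for every $m$, so each $Y_m$ is locally compact. Second, an element of $L|_U$ with source in $Y_m$ must lie in an isotropy group, so the quotient map $q$ is injective on $U\cap Y_m$. By second countability, $Y$ is a countable union of compact sets on which $q$ is injective. Hence $\dim Z\le\dim X$ by \ref{D1}.

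Now let $O$ be an orbit of $L$. By \ref{T3}, the norm on $B_L$ is equivalent to the supremum norm, so $B_L$ is a $\Cst$-subalgebra of $A$. The elements $b\in B_L$ for which $|b|$ vanishes on $L|_O$ form a closed ideal, because $O$ is $L$-invariant. The quotient $F$ by this ideal is finite dimensional, because $L|_O$ is finite. Let $\phi\colon F\to B_L$ be a c.p.c.\ order zero right inverse of the quotient map, and let $\psi\colon A\to F$ be a c.p.c.\ extension of the quotient map. Then $b-\phi\psi(b)$ lies in the ideal for every $b\in B_L$, as required.
\end{proof}

\begin{corollary}[{\cite[Theorem~3.2]{BL}}]
Let $(E,\iota,\pi)$ be a twist over a second-countable, locally compact, Hausdorff and \'etale groupoid $G$ with $\dim G^{(0)}\le N$ and $\dad(G)\le d$. Then $\Cred(E;G)$ has nuclear dimension at most $(N+1)(d+1)-1$.
\end{corollary}

\begin{proof}
The proofs of Proposition~\ref{patching} and Theorem~\ref{main} apply unchanged, with Lemma~\ref{isotropy} in place of Lemmas~\ref{orbit-space} and~\ref{one-orbit}.
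\end{proof}

\appendix
\section{Index of notation}
\[
\begin{array}{cl}
X & \text{the unit space of }G\\
S|_U & \text{the elements of $S$ with range and source in }U\\
S\cdot U & \text{the ranges of the elements of $S$ with source in }U\\
\langle S\rangle & \text{the subgroupoid generated by }S\\
|f| & \text{the modulus of $f\in C_c(E;G)$, as a function on }G\\
\lambda_x & \text{the regular representation at }x\in X\\
B_L & \text{the elements of $C_c(E;G)$ carried by a compact subgroupoid }L\\
q\colon L^{(0)}\to Z & \text{the map onto the orbit space of }L
\end{array}
\]

\end{document}
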